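\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}{Problem}

\newcommand{\RRA}{\ensuremath{\mathsf{RRA}}}
\newcommand{\wRRA}{\ensuremath{\mathsf{wRRA}}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Lyn}{\mathfrak{L}}
\newcommand{\rp}{\mathbin{;}}
\newcommand{\id}{1'}
\newcommand{\di}{0'}
\newcommand{\ab}{\mathsf{b}}
\newcommand{\aw}{\mathsf{w}}
\newcommand{\ag}{\mathsf{g}}
\newcommand{\ah}{\mathsf{h}}
\newcommand{\ar}{\mathsf{r}}

\title{A short proof that representable relation algebras have no
finite-variable equational basis over weakly representable relation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Alm, Hirsch and
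Maddux that equations in finitely many variables cannot define \RRA\ within
\wRRA. A single step-by-step lemma yields both weak representations of our
algebras and representations of their subalgebras with few generators. A
counting argument shows that the algebras themselves are not representable.
\end{abstract}

\section{Introduction}

J\'onsson~\cite{J59} initiated the study of weak representations, which turn
the elements of a relation algebra into binary relations but are allowed to
disregard joins and complements. The class \wRRA\ of weakly representable
relation algebras contains the class \RRA\ of representable ones, and
P\'ecsi~\cite{Pecsi09} showed that it is a variety. Andr\'eka~\cite{And94}
proved that \RRA\ is not finitely axiomatizable over \wRRA. Further finite
algebras in $\wRRA\setminus\RRA$ were found by Hirsch, Hodkinson and
Maddux~\cite{HHM}.

Every equational basis of \RRA\ needs infinitely many
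variables~\cite{Jon91}. The main result of Alm, Hirsch and Maddux~\cite{AHM},
announced in~\cite{AHMan}, is that this remains so relative to \wRRA:

\begin{thm}\label{main}
If a set $\Sigma$ of equations satisfies
$\RRA=\wRRA\cap\mathrm{Mod}(\Sigma)$, then infinitely many variables occur
in $\Sigma$.
\end{thm}

Like \cite{Jon91} and \cite{AHM}, we look for non-representable algebras
whose subalgebras with few generators are representable. The argument
of~\cite{AHM} uses extensions of Lyndon algebras, affine planes over finite
fields, powers of representations, and a random construction with analytic
estimates. We use different algebras, for which none of these tools is needed.
One lemma supplies the weak representations, the representations and even the
associative law. The rest is a count and an application of the pigeonhole
principle, and no earlier result is assumed. The proof also avoids a step in
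the arXiv version of~\cite{AHM} that fails as written (see the appendix). Our
representations have infinite bases and our algebras are large, so we do not
recover the additional claims of~\cite{AHM} about finite bases and small
examples.

Several ingredients have precedents. Lemma~\ref{flex} adapts the one-point
extension argument for flexible atoms, due to Comer and Maddux, and for
Maddux's flexible trios (see~\cite{Mad}); here the flexible elements need not
be atoms. Forcing a clique of red edges, with black and white as default
labels, is a device from the rainbow construction of Hirsch and
Hodkinson~\cite{HH}. The use of a join of indistinguishable atoms as one label
resembles the ``blurs'' of~\cite{ANS}.

\section{Proof of Main Result}

\begin{defn}
A \emph{relation algebra} is a Boolean algebra with an associative, additive
product $\rp$ having an identity element $\id$, and an additive involution
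$a\mapsto\breve a$ that reverses products, such that
$\breve a\rp\overline{a\rp b}\leq\overline b$ for all $a,b$. A \emph{weak
representation} is an injective map $a\mapsto a^\theta$ to binary relations
on a set that sends $0$, $\id$, meet, converse and $\rp$ to the empty relation,
the identity relation, intersection, inverse and composition~$|$. It is a
\emph{representation} if it also sends joins to unions and complements to
complements relative to $1^\theta$.
\end{defn}

Write $\di=\overline{\id}$. A \emph{label} is a non-zero element below $\di$,
and a \emph{diversity atom} is an atom below $\di$. The next definition does
not assume associativity.

\begin{defn}
A finite algebra in the signature of relation algebras is \emph{admissible}
if it is a Boolean algebra in which $\id$ is an atom and $\di\neq0$, converse
is the identity map, $\rp$ is commutative and additive with identity element
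$\id$, and
\begin{gather}
\text{the condition $a\cdot(b\rp c)\neq0$ is symmetric in $a,b,c$,}
\label{cycle}\\
a+b\leq a\rp b\quad\text{for all labels $a,b$.}\label{absorb}
\end{gather}
\end{defn}

A \emph{triangle} in an admissible algebra is a triple of labels each of which
is below the product of the other two. We use two facts. The first follows
from~\eqref{cycle} and the second from monotonicity of $\rp$.
\begin{itemize}
\item[(T1)] If $s,t$ are diversity atoms and $c\leq s\rp t$ is a label, then
$(s,t,c)$ is a triangle.
\item[(T2)] The coordinatewise join of a non-empty set of triangles is a
triangle.
\end{itemize}

\begin{defn}
A set $F$ of labels is \emph{flexible} if
\begin{itemize}
\item[\rm(F1)] $(f,f',a)$ is a triangle for all $f,f'\in F$ and every label
$a$, and
\item[\rm(F2)] for all labels $a,b,c,d$, some $f\in F$ is below
$(a\rp b)\cdot(c\rp d)$.
\end{itemize}
\end{defn}

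By (T2) and monotonicity, it is enough to check these conditions when
$a,b,c,d$ are diversity atoms. Subalgebras of admissible algebras are
admissible, and a flexible set remains flexible in any subalgebra that
contains it.

\begin{lem}\label{flex}
If an admissible algebra $\A$ has a flexible set $F$, then $\A\in\wRRA$. If
the members of $F$ are atoms of $\A$, then $\A\in\RRA$.
\end{lem}

\begin{proof}
A \emph{network} is a set $D$ with a symmetric map $\ell:D\times D\to\A$ such
that $\ell(x,x)=\id$, $\ell(x,y)$ is a label for $x\neq y$, and the labels
between any three distinct points form a triangle. A \emph{request} consists
of points $x\neq y$ and labels $a,b$ with $\ell(x,y)\leq a\rp b$. A
\emph{witness} for it is a point $z$ with $\ell(x,z)\leq a$ and
$\ell(z,y)\leq b$.

Given a request in a finite network, we add a new point $z$ to witness it. For
each atom $u\leq\ell(x,y)$ choose atoms $s_u\leq a$ and $t_u\leq b$ with
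$u\leq s_u\rp t_u$, and put
\[\ell(x,z)=\sum_u s_u,\qquad \ell(y,z)=\sum_u t_u.\]
Now let $v$ be an old point other than $x,y$. For each quadruple of atoms
\[p\leq\ell(v,x),\quad s\leq\ell(x,z),\quad q\leq\ell(v,y),\quad
t\leq\ell(y,z),\]
use (F2) to choose one $f\in F$ below $(p\rp s)\cdot(q\rp t)$. Let $\ell(v,z)$
be the join of the chosen elements. By (T1), all the triples $(s_u,t_u,u)$,
$(p,s,f)$ and $(q,t,f)$ are triangles. By (T2), their joins give triangles on
$\{x,y,z\}$, $\{v,x,z\}$ and $\{v,y,z\}$, respectively. If $v,v'$ are distinct
old points other than $x,y$, then $\ell(v,z)$ and $\ell(v',z)$ are joins of
members of $F$, so $\{v,v',z\}$ carries a triangle by (F1) and (T2). Thus the
extension is a network.

Start with two points joined by a diversity atom. At each stage add witnesses,
one at a time, for the finitely many requests present at the start of that
stage. The union of all stages is a network $(D,\ell)$ in which every request
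has a witness. Moreover,
\begin{equation}\label{occur}
\text{for all $x\in D$ and $a\neq0$ there is $z\in D$ with $\ell(x,z)\leq a$.}
\end{equation}
Indeed, if $\id\leq a$ take $z=x$. Otherwise pick $y\neq x$ and take a witness
for $\ell(x,y)\leq a\rp\ell(x,y)$, which is a request by~\eqref{absorb}.

Define
\[a^\theta=\{(x,y)\in D\times D:\ell(x,y)\leq a\}.\]
Clearly $1^\theta=D\times D$, and $\theta$ respects $0$, $\id$, meet and
converse. By~\eqref{occur} every atom is a value of $\ell$, so $\theta$ is
injective. The inequality $\ell(x,y)\leq\ell(x,z)\rp\ell(z,y)$ holds for all
$x,y,z$, distinct or not, so $a^\theta|b^\theta\subseteq(a\rp b)^\theta$.

For the reverse inclusion let $\ell(x,y)\leq a\rp b$, so that $a,b\neq0$. We
need $z$ with $\ell(x,z)\leq a$ and $\ell(z,y)\leq b$. If $x=y$, then
$a\cdot b\neq0$ by~\eqref{cycle}, and we apply~\eqref{occur} to $a\cdot b$. If
$a=\id$ take $z=x$, and if $b=\id$ take $z=y$. In the remaining case
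$\ell(x,y)$, $a_0=a\cdot\di$ and $b_0=b\cdot\di$ are labels, and
\eqref{absorb} gives
\[a\rp b\leq(\id+a_0)\rp(\id+b_0)=\id+(a_0\rp b_0).\]
Hence $\ell(x,y)\leq a_0\rp b_0$, and a witness for this request will do.

So $\theta$ respects $\rp$. Since $\theta$ is injective, $\rp$ is associative.
The law $\breve a\rp\overline{a\rp b}\leq\overline b$ follows
from~\eqref{cycle}, and the other axioms are immediate. Therefore
$\A\in\wRRA$.

Finally, suppose that $F$ consists of atoms. By induction, every join formed
in the construction has a single term and every value of $\ell$ is an atom.
Then $\theta$ respects joins and complements as well.
\end{proof}

Let $V=\{1,\dots,32\}$, and let $E$ be the set of its $496$ two-element
subsets. We abbreviate $\{i,j\}$ to $ij$ and $\{i,j,k\}$ to $ijk$. Given a
function $\chi$ with domain $E$, call a three-element set $ijk\subseteq V$
\emph{isosceles for $\chi$} if $\chi$ takes exactly two values on $ij$, $jk$,
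$ik$.

\begin{lem}\label{count}
There is a family $H$ of three-element subsets of $V$ that is not the family
of isosceles sets of any $\chi$.
\end{lem}

\begin{proof}
After renaming values, we may assume that $\chi$ maps into $\{1,\dots,496\}$.
So at most $496^{496}$ families arise from functions $\chi$. The total number
of families is $2^{\binom{32}{3}}=2^{4960}=1024^{496}$.
\end{proof}

Fix such an $H$. For $n\geq3$, let $\A_n$ be the finite Boolean algebra whose
atoms are $\id$ and
\[\ab,\quad\aw,\qquad \ag_i,\ \ah_i\quad(i\in V),\qquad
\ar_{ij}^\lambda\quad(ij\in E,\ 1\leq\lambda\leq n).\]
We call $\ar_{ij}^\lambda$ a \emph{red} atom of \emph{shade} $\lambda$, and put
$R_{ij}=\sum_\lambda\ar_{ij}^\lambda$ and $R=\sum_{ij\in E}R_{ij}$. The
following sets of \emph{three distinct} diversity atoms, and no other sets,
are \emph{forbidden}. Here $i,j,k\in V$ are distinct.
\begin{itemize}
\item[(i)] $\{\ag_i,\ag_j,u\}$, unless $u\leq\ab+R_{ij}$.
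\item[(ii)] $\{\ah_i,\ah_j,u\}$, unless $u\leq\aw+R$.
\item[(iii)] $\{\ar_{ij}^\lambda,\ar_{jk}^\mu,\ar_{ik}^\nu\}$, unless
$\bigl(\,|\{\lambda,\mu,\nu\}|=2\iff ijk\in H\,\bigr)$.
\end{itemize}
For diversity atoms $s,t$, let $s\rp t$ be the join of all diversity atoms $u$
such that $\{s,t,u\}$ is not forbidden, together with $\id$ if $s=t$. Let
$\id$ act as the identity element, extend $\rp$ additively, and let converse
be the identity map.

The relation $u\leq s\rp t$ on atoms is symmetric in $s,t,u$, which
gives~\eqref{cycle}. No set with fewer than three elements is forbidden, which
gives~\eqref{absorb}. So $\A_n$ is admissible. For $i\neq j$ we have
\begin{equation}\label{products}
\ag_i\rp\ag_j=\ag_i+\ag_j+\ab+R_{ij},\qquad
\ah_i\rp\ah_j=\ah_i+\ah_j+\aw+R,
\end{equation}
and every other product of two diversity atoms is above $\ab+\aw$.

\begin{lem}\label{nonrep}
$\A_n\notin\RRA$.
\end{lem}

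\begin{proof}
Suppose $\theta$ is a representation, and pick $(x,y)\in\ab^\theta$. For each
$i\in V$ we have $\ab\leq\ag_i\rp\ah_i$, so there is $z_i$ with
$(x,z_i)\in\ag_i^\theta$ and $(z_i,y)\in\ah_i^\theta$. For $i\neq j$,
\eqref{products} gives
\[(z_i,z_j)\in\bigl((\ag_i\rp\ag_j)\cdot(\ah_i\rp\ah_j)\bigr)^\theta
=R_{ij}^\theta.\]
As $\theta$ respects joins, there is a shade $\chi(ij)$ with
$(z_i,z_j)\in(\ar_{ij}^{\chi(ij)})^\theta$. As $\theta$ respects meets and
products, the three red atoms between $z_i,z_j,z_k$ do not form a forbidden
set, for any distinct $i,j,k$. By (iii), $H$ is the family of isosceles sets
of $\chi$, contrary to its choice.
\end{proof}

\begin{lem}\label{three}
Let $S$ be a set of three shades, and put
$f_{ij}=\sum_{\lambda\in S}\ar_{ij}^\lambda$. Then
\[F_S=\{\ab,\aw\}\cup\{f_{ij}:ij\in E\}\]
is flexible in $\A_n$.
\end{lem}

\begin{proof}
For (F1), let $f,f'\in F_S$ and let $u$ be a diversity atom. It suffices to
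find, for each atom $s\leq f$, an atom $t\leq f'$ such that $\{s,t,u\}$ is not
forbidden. This gives $f\leq f'\rp u$ and $u\leq f\rp f'$, and exchanging $f$
with $f'$ gives $f'\leq f\rp u$.

Rules (i) and (ii) cannot apply, since no $\ag_i$ or $\ah_i$ is below $f$ or
$f'$. So any atom $t\leq f'$ will do, unless $s=\ar_{ij}^\lambda$,
$f'=f_{jk}$ and $u=\ar_{ik}^\nu$ for distinct $i,j,k$. In that case
$\lambda\in S$, and we consider $t=\ar_{jk}^\mu$ for two choices of $\mu$:
first $\mu=\lambda$, and then some $\mu\in S\setminus\{\lambda,\nu\}$. The
resulting values of $|\{\lambda,\mu,\nu\}|$ are $1$ and $2$ if $\lambda=\nu$,
and are $2$ and $3$ otherwise. Exactly one of them equals $2$, so one of the
choices is permitted by (iii), whether or not $ijk\in H$.

For (F2), consider two products of pairs of diversity atoms. If neither is of
the form $\ah_k\rp\ah_l$ with $k\neq l$, both are above $\ab$. If neither is
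of the form $\ag_i\rp\ag_j$ with $i\neq j$, both are above $\aw$. Otherwise
one is $\ag_i\rp\ag_j$ and the other is $\ah_k\rp\ah_l$, and both are above
$f_{ij}$ by~\eqref{products}.
\end{proof}

\begin{thm}\label{small}
If $\gamma$ is finite and $n>2^{496\gamma+1}$, then
$\A_n\in\wRRA\setminus\RRA$, and any $\gamma$ elements of $\A_n$ lie in a
representable subalgebra.
\end{thm}

\begin{proof}
The first assertion follows from Lemmas~\ref{flex}, \ref{nonrep}
and~\ref{three}. Given $a_1,\dots,a_\gamma\in\A_n$, assign to each shade
$\lambda$ the set
\[\{(ij,m)\in E\times\{1,\dots,\gamma\}:\ar_{ij}^\lambda\leq a_m\}.\]
There are at most $2^{496\gamma}$ such sets, so some three shades receive the
same one. Let $S$ consist of these three shades.

Permuting the shades in $S$ preserves the forbidden sets, and so gives a group
of automorphisms of $\A_n$. Let $\B$ be the subalgebra of elements fixed by
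this group. It contains $a_1,\dots,a_\gamma$, by the choice of $S$. Its atoms
are the joins of the orbits of atoms of $\A_n$, so every member of $F_S$ is an
atom of $\B$. By Lemmas~\ref{three} and~\ref{flex}, $\B\in\RRA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that only $\gamma$ variables occur in $\Sigma$, with $\gamma$ finite,
and take $\A_n$ as in Theorem~\ref{small}. Every assignment of these variables
in $\A_n$ takes its values in a representable subalgebra, where $\Sigma$
holds. Hence $\A_n\in\wRRA\cap\mathrm{Mod}(\Sigma)=\RRA$, a contradiction.
\end{proof}

\section{Equational Complexity}

Following \cite{AHM,MSW}, let $\beta(m)$ be the least integer such that each
algebra in $\wRRA\setminus\RRA$ with at most $m$ elements fails some equation
valid in \RRA\ of length at most $\beta(m)$. Length counts occurrences of
variables and operation symbols. The deduction made in~\cite{AHM} applies to
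our algebras. It gives a lower bound of the same order as the one stated
there, with worse constants.

\begin{thm}
If $\log_2\log_2m\geq506$, then $\beta(m)>(\log_2\log_2m-10)/496$.
\end{thm}

\begin{proof}
Let $\gamma\geq1$ be the integer part of the right-hand side, and let
$n=2^{496\gamma+1}+1$. The number of atoms of $\A_n$ is
\[67+496n=563+992\cdot2^{496\gamma}\leq2^{496\gamma+10}\leq\log_2m.\]
By Theorem~\ref{small}, an equation that holds in \RRA\ and fails in $\A_n$
has at least $\gamma+1$ variables. So $\beta(m)\geq\gamma+1$.
\end{proof}

\section{Open Questions}

The construction in Lemma~\ref{flex} always produces an infinite base.

\begin{prob}
Does $\A_n$ have a weak representation over a finite set?
\end{prob}

The appendix rules out one way of weakly representing the algebras
$\Lyn(p,n)$ of~\cite{AHM}, but it does not exclude others.

\begin{prob}
Is $\Lyn(p,n)$ weakly representable when $p\geq3$ is a prime power and $2n>p$?
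\end{prob}

\appendix
\section{Appendix: a step in the earlier proof}

Nothing above depends on this remark, which refers to Lemma~10 and Theorem~11
in the arXiv version of~\cite{AHM}. The algebra $\Lyn(p,n)$ extends a Lyndon
algebra with diversity element $A$ by atoms $t_1,\dots,t_n$, where
$t_k\rp t_l=A$ for $k\neq l$. Its proposed weak representation $\xi$ has base
$D\cup D'$, where $D=(\mathbb F_p^2)^m$ and $D'$ is a disjoint copy of $D$.
Two points of $D$ are related by $A^\xi$ exactly when they differ in
\emph{all} $m$ coordinates. The set $D\times D'$ is partitioned at random into
$T_1,\dots,T_n$, and $t_k^\xi=T_k\cup T_k^{-1}$.

For $m,n\geq2$, no partition makes $\xi$ a weak representation. Suppose one
does, and fix $z\in D'$. If $x,y\in D$ agree in some coordinate, then
$(x,y)\notin A^\xi=t_k^\xi|t_l^\xi$ for all $k\neq l$, so $(x,z)$ and $(y,z)$
lie in the same part. Since $m\geq2$, for any two points of $D$ there is a
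point that agrees with each of them in some coordinate. Hence all of
$D\times\{z\}$ lies in one part. As $z$ was arbitrary, $t_1^\xi|t_2^\xi$ is
disjoint from $D\times D$, whereas $A^\xi$ is not.

The estimates in~\cite{AHM} show that the required witnesses exist. What fails
is the opposite inclusion, $t_k^\xi|t_l^\xi\subseteq A^\xi$, because the power
construction leaves some pairs of distinct points outside the image of $\di$.
In Lemma~\ref{flex}, condition~\eqref{absorb} allows us to keep all such pairs
inside that image.

\end{document}
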